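# Large Deviations for Schur Measures and the Dirichlet Energy of Filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviations principle for the Schur measure of any real symbol $v$ on the circle that extends holomorphically to $\mathbb C^\times$, in particular of any trigonometric polynomial. This settles the dispersionless case of a question raised by Moll. The Schur functions involved are taken at complex specializations, where they have neither a product formula nor a positive expansion. The speed is $1/\hbar$, and the rate function is convex with the limit shape as its only zero. Its Legendre transform is the least Dirichlet energy of a field of filtrations lying above an obstacle on the unit circle. The hypothesis cannot be weakened to any finite radius of convergence: for each such radius we give a symbol for which no large deviations principle holds.

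## 1 Introduction

### 1.1 Overview

This paper determines, to exponential order, the probability that a partition drawn from a Schur measure has a prescribed shape. Okounkov's Schur measures [Ok1] are the dispersionless case of the Jack measures of Moll [Mo]. These describe the conserved quantities of the quantum periodic Benjamin–Ono hierarchy in a coherent state around a classical state $v$. For trigonometric polynomials $v$, [Mo] finds the limit shape and its Gaussian fluctuations as $\hbar\to0$. In §2.6.2 it raises the problem of large deviations and notes that the problem is open already for Schur measures.

Theorem [2.3.1] below computes the limiting Laplace transform of every step-function statistic of the random profile. Theorem [2.3.2] deduces the large deviations principle. Both hold for a class of symbols containing all trigonometric polynomials. Proposition [2.4.1] shows that the principle can fail for real-analytic symbols outside this class.

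### 1.2 Obstructions: Cancellation in Complex Specializations

The earlier large deviations principles known to us rest on one of two features.

- A product formula turns the measure into a discrete log-gas. This covers the Plancherel measures [LS, VK], the ensembles of [Jo, NO], and Jack measures with homogeneous specializations [DD, DGGN].
- At positive arguments, Schur polynomials can be compared with real spherical integrals [GM, BGH].

A general symbol has neither feature. By the Edrei–Thoma theorem, the only Schur-positive specializations in our class are those of Plancherel type. In general the Schur function is a sum with exponentially large cancellations, and it is not clear that its logarithm has a limit after rescaling.

Our approach is to cut the line of particle positions into $m$ windows. A one-particle wave function then becomes a section of a vector bundle of rank $m$ on the Riemann sphere, and the Laplace transform becomes a Gram determinant. Along a subsequence of $\hbar$, the rescaled logarithm of a nearly optimal metric on this bundle converges to a field of filtrations with locally constant flags. Such a field can be exponentiated again at every value of $\hbar$. This forces all subsequential limits to agree.

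### 1.3 Outline

Section [2] states the results and derives them from later sections. Section [3] converts Laplace transforms into Gram determinants. Section [4] proves an exact inequality for these determinants. Section [5] constructs metrics from filtrations and filtrations from metrics.

### 1.4 Outlook

We do not prove a large deviations principle for Jack measures with $\beta\ne2$, nor at fixed dispersion. Our argument uses determinants throughout. We also do not solve the variational problem in closed form.

## 2 Large Deviations from Filtrations

### 2.1 Random Profiles from Coherent States

Put $k=\hbar^{-1/2}$, a positive real number, and let $\mathbb T$ be the unit circle. Write

$$v(w)=\sum_{j\ge1}\big(V_jw^j+\overline{V_j}w^{-j}\big),\qquad \Phi(w)=\sum_{j\ge1}\frac{V_j}{j}w^j .$$

Except in section [2.4] and Lemma [3.1.1], **we assume that $\Phi$ is entire.**

**Definition 2.1.1.** The *Schur measure* of $v$ is

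$$\mathrm{Prob}(\lambda)=\exp\Big(-k^2\sum_j|V_j|^2/j\Big)\,|s_\lambda|^2,$$

where the Schur function $s_\lambda$ is evaluated at the power sums $p_j=kV_j$.

**Definition 2.1.2.** The space $\mathcal P$ of *profiles* consists of the 1-Lipschitz functions $f$ on $\mathbb R$ with $f(c)-|c|\to0$ at infinity, with the supremum distance. The profile $f_\lambda$ of a partition has slope $-1$ on the intervals $[(\lambda_i-i)/k,(\lambda_i-i+1)/k]$, $i\ge1$, and slope $+1$ elsewhere.

Let $\xi_f=\frac12(f-|c|)'$ be the shifted Rayleigh function. For $g\in L^1(\mathbb R)$ put

$$X_g(f)=-\int g\,\xi_f\,dc,\qquad \Lambda_k(g)=k^{-2}\log\mathbb E\,e^{k^2X_g(f_\lambda)} .$$

Since $|\xi_f|\le1$,

$$|\Lambda_k(g)-\Lambda_k(\tilde g)|\le\|g-\tilde g\|_{L^1}.\tag{2.1.1}$$

### 2.2 Filtration Fields and Their Energy

Let $g$ be a compactly supported step function with breakpoints $c_1<\dots<c_{m-1}$. Choose $\nu>0$ with $c_0:=-\nu<c_1$, and put $c_m=\infty$. Let $g_j$ be the value of $g$ on $(c_{j-1},c_j)$.

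On $\mathbb C^m$ we use the standard coordinates $(\varphi_1,\dots,\varphi_m)$ and the *outer coordinates* $(\varphi_1,\dots,\varphi_{m-1},\Sigma\varphi)$, where $\Sigma\varphi=\varphi_1+\dots+\varphi_m$. Fix a smooth Hermitian metric $h(w)$ on $\mathbb C^m$ in which the standard coordinates are orthonormal for $|w|\le\frac12$ and the outer coordinates are orthonormal for $|w|\ge2$. Define

$$s_0=-2\,\mathrm{diag}(c_0,\dots,c_{m-1})\log|w|\quad\text{in standard coordinates},$$

$$s_\infty=-2\,\mathrm{diag}\big(c_1\log|w|,\dots,c_{m-1}\log|w|,\ \mathrm{Re}\,\Phi(w)\big)\quad\text{in outer coordinates}.$$

For an $h$-self-adjoint matrix $s$, let $\mu_1\le\dots\le\mu_m$ be its eigenvalues. Let $L_t$ be the sum of its eigenspaces with eigenvalue less than $t$.

**Definition 2.2.1.** A *filtration field* is a locally bounded, $h$-self-adjoint matrix function $s$ of Sobolev class $H^1_{\rm loc}(\mathbb C^\times)$ such that

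1. $s=s_0$ near $0$ and $s=s_\infty$ near $\infty$;
2. at almost every $w$, both real partial derivatives of $s$ map each $L_t(w)$ into itself.

It *lies above $g$* if, for almost every $w\in\mathbb T$ and each $j$, the coordinate $\varphi_j$ vanishes on $L_{g_j}(w)$.

Condition 2 is the weak form of the requirement that the flag of $s$ be locally constant wherever the eigenvalues are separated. One may think of $s$ as a map into the Euclidean cone over the Tits building of $GL_m(\mathbb C)$.

**Definition 2.2.2.** Let $e$ be the sum of the squared gradients of the diagonal entries of $s_0$ on $|w|<1$, and of $s_\infty$ on $|w|>1$. The *energy* of a filtration field is

$$\mathcal E(s)=\frac1{8\pi}\int_{\mathbb C^\times}\Big(\sum_{i=1}^m|\nabla\mu_i|^2-e\Big)\,dA .$$

Let $\mathcal E_g$ be its infimum over fields lying above $g$. Define $\mathcal E_0$ in the same way, with the same breakpoints and all $g_j=0$.

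The integrand vanishes almost everywhere near $0$ and $\infty$, so each $\mathcal E(s)$ is finite.

### 2.3 Large Deviations in the Semi-Classical Limit

**Theorem 2.3.1.** *Let $g$ be a compactly supported step function. For all sufficiently large $\nu$, the numbers $\mathcal E_g$ and $\mathcal E_0$ are finite, and*

$$\Lambda(g):=\lim_{k\to\infty}\Lambda_k(g)=\mathcal E_g-\mathcal E_0-\int_{-\infty}^0g\,dc .$$

- *Proof:* Apply Propositions [5.1.1] and [5.3.1] to $g$ and to $0$, and use Lemma [3.2.1]. $\square$

**Theorem 2.3.2.** *As $\hbar\to0$, the random profile $f_\lambda$ satisfies a large deviations principle in $\mathcal P$ with speed $1/\hbar=k^2$ and rate function*

$$I(f)=\sup_g\big(X_g(f)-\Lambda(g)\big),$$

*the supremum being over compactly supported step functions. That is, for every Borel set $A\subset\mathcal P$,*

$$-\inf_{A^\circ}I\le\liminf_{\hbar\to0}\hbar\log\mathrm{Prob}(f_\lambda\in A)\le\limsup_{\hbar\to0}\hbar\log\mathrm{Prob}(f_\lambda\in A)\le-\inf_{\bar A}I .$$

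*The function $I$ is convex, has compact sublevel sets, and has exactly one zero.*

We treat linear statistics in Step 1, tightness in Step 2, and the zero in Step 3.

- *Step 1:* By (2.1.1) and Theorem [2.3.1], the limit $\Lambda(g)$ exists for all $g\in L^1$. Let $\mathrm{Lip}_c$ be the space of compactly supported Lipschitz functions. By Lemma [3.1.2], on each finite-dimensional subspace of $\mathrm{Lip}_c$ the Hessians of the $\Lambda_k$ are locally bounded, uniformly in $k$. So $\Lambda$ is $C^1$ there. The Gärtner–Ellis and Dawson–Gärtner theorems [DZ, Theorems 2.3.6, 4.6.1] give a large deviations principle for the family $(X_g(f_\lambda))_{g\in\mathrm{Lip}_c}$ in the product topology. Its rate function is the Legendre transform of $\Lambda$. By density in $L^1$, the supremum over $\mathrm{Lip}_c$ equals the supremum over step functions.

- *Step 2:* The Cauchy identity gives, for every $t>0$,
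$$\mathbb E\,t^{|\lambda|}=\exp\Big(k^2\sum_j(t^j-1)|V_j|^2/j\Big)<\infty.\tag{2.3.1}$$
Now $\int(f_\lambda-|c|)\,dc=2|\lambda|/k^2$, and sets of profiles of bounded area are compact by Arzelà–Ascoli. So the laws of $f_\lambda$ are exponentially tight. For $g\in\mathrm{Lip}_c$ we have $X_g(f)=\frac12\int g'(f-|c|)\,dc$. These functionals are continuous and separate points of $\mathcal P$. The inverse contraction principle [DZ, Theorem 4.2.4] gives the principle in $\mathcal P$, with compact sublevel sets. In particular $I$ has a zero.

- *Step 3:* If $I(f)=0$, then $\tau X_g(f)\le\Lambda(\tau g)$ for all real $\tau$. For $g\in\mathrm{Lip}_c$ this forces $X_g(f)=\frac{d}{d\tau}\Lambda(\tau g)|_{\tau=0}$, which determines $f$. $\square$

The zero of $I$ is necessarily the limit shape. In [Ok2, Mo] its Rayleigh measure is identified with the push-forward of the uniform measure on $\mathbb T$ along $v$.

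**Corollary 2.3.1.** *For every $f\in\mathcal P$, the upper and lower limits as $k\to\infty$ of*

$$k^{-2}\log\max\{|s_\lambda|^2:\|f_\lambda-f\|_\infty<\delta\}$$

*both tend to $\sum_j|V_j|^2/j-I(f)$ as $\delta\to0$. Moreover, for every continuous compactly supported real function $r$,*

$$\lim_{k\to\infty}k^{-2}\log\mathbb E\prod_{(i,j)\in\lambda}e^{r((j-i)/k)}=\max_{f\in\mathcal P}\Big(\frac12\int r\,(f-|c|)\,dc-I(f)\Big).$$

- *Proof:* Only $e^{O(k)}$ partitions have $|\lambda|\le Lk^2$, and (2.3.1) controls the rest as $L\to\infty$. This gives the first claim. The logarithm of the product differs from $\frac{k^2}2\int r(f_\lambda-|c|)\,dc$ by $o(1)|\lambda|$. So the second claim follows from Varadhan's lemma and (2.3.1). $\square$

Up to normalization, this expectation is a hypergeometric tau function of the 2D Toda lattice [OS], whose formal expansion counts weighted double Hurwitz numbers. The corollary gives its leading asymptotics with no smallness assumption on $r$ or $v$.

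### 2.4 Symbols with a Finite Radius of Convergence

**Proposition 2.4.1.** *Let $1<R<\infty$ and $V_j=R^{-j}$. Then $f_\lambda$ satisfies no large deviations principle with speed $k^2$ as $k\to\infty$.*

- *Proof:* The hook-content formula gives
$$s_\lambda=R^{-|\lambda|}\prod_{(i,j)\in\lambda}\frac{k+j-i}{\mathrm{hook}(i,j)}.$$
Let $f(c)=\max(|c|,4-|c|)$. For integer $k$, partitions with more than $k$ rows have probability zero. Hence $f_\lambda(-1)=1$ almost surely, and the ball of radius $1$ around $f$ has probability zero.

  For half-integer $k$, take the square of side $2k$, whose profile is $f$. Its hooks are at most $4k$, and $\sum\log(|k+j-i|/k)\ge-Ck^2$ because each $|k+j-i|\ge\frac12$. So this square has probability at least $e^{-Ck^2}$. No rate function is compatible with both sequences. $\square$

For analytic symbols the Laplace transform still converges for test functions of small slope.

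**Proposition 2.4.2.** *Suppose $\Phi$ has radius of convergence $R>1$. Then $\lim_k\Lambda_k(g)$ exists for every $g\in\mathrm{Lip}_c$ with Lipschitz constant $L<2\log R$.*

- *Proof:* We use the notation of section [3.1]. Let $\Phi_n$ be the Taylor polynomial of $\Phi$ of degree $n$, and let $\eta_n=\sum_{j>n}|V_j|e^{jL/2}/j$. Multiplication by $e^{\pm k(\Phi-\Phi_n)}$ has norm at most $e^{k\eta_n}$ for $\|\cdot\|_g$. So replacing $\Phi$ by $\Phi_n$ changes $\log Z_N(g)$ and $\log Z_N(0)$ by at most $2Nk\eta_n$. By Lemma [3.1.1] we may take $N=\lfloor\nu k\rfloor$ with $\nu$ independent of $n$. The limit exists for each $\Phi_n$, and $\eta_n\to0$. $\square$

### 2.5 Energies, Envelopes and Buildings

Several ideas below come from earlier work. Comparing Gram determinants with the energy of an envelope follows Berman–Boucksom [BB], who treat line bundles. The functional of section [4.1] is Donaldson's [Do, Si]. Theorem [4.2.1] is a version of the Geronimo–Case and Borodin–Okounkov identity [BO, BW]. Extracting a filtration from the logarithm of a degenerating metric goes back to Uhlenbeck–Yau and Simpson [UY, Si]. Maps into buildings were studied in [GS] and related to WKB asymptotics in [KNPS].

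For complex weights in one variable, the usual substitute for positivity is the S-property of Gonchar–Rakhmanov [GR]. Our argument needs no such curves and no regularity theory for minimizers.

## 3 Laplace Transforms as Gram Determinants

From now on $C$ denotes constants independent of $k$, and $D=w\,d/dw$.

### 3.1 Finitely Many Particles

Let $g$ be bounded with compact support, and put $\bar g(n)=k\int_{n/k}^{(n+1)/k}g\,dc$. Then

$$k^2X_g(f_\lambda)=k\sum_i\big(\bar g(\lambda_i-i)-\bar g(-i)\big).$$

For a Laurent series $u=\sum u_nw^n$ put $\|u\|_g^2=\sum e^{k\bar g(n)}|u_n|^2$. Define

$$S_N=\mathrm{span}\{w^{-i}e^{k\Phi}:1\le i\le N\},\qquad Z_N(g)=\sum_{\ell(\lambda)\le N}|s_\lambda|^2e^{k^2X_g(f_\lambda)} .$$

Let $G_N(g)$ be the Gram determinant of the displayed basis of $S_N$ for $\|\cdot\|_g$. The Jacobi–Trudi and Cauchy–Binet formulas give

$$Z_N(g)=G_N(g)\exp\Big(-k^2\int_{-N/k}^0g\,dc\Big).\tag{3.1.1}$$

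Also $\Lambda_k(g)=k^{-2}\log\big(Z_\infty(g)/Z_\infty(0)\big)$.

**Lemma 3.1.1.** *Let $\Phi$ be holomorphic near $|w|\le\rho$, with $\rho>1$. There is $\nu_0$, depending only on $g$, $\rho$ and a bound for $|\Phi|$ on this disc, such that $Z_N(g)/Z_\infty(g)\to1$ as $k\to\infty$ with $N\ge\nu_0k$.*

- *Proof:* Suppose $-N/k$ lies to the left of the support of $g$. Then $Z_{N+1}/Z_N$ is the squared distance from $w^{-N-1}e^{k\Phi}$ to $S_N$. Write $e^{-k\Phi}=p+r$, with $p$ its Taylor polynomial of degree $N$. The vector
$$w^{-N-1}e^{k\Phi}p=w^{-N-1}-w^{-N-1}e^{k\Phi}r$$
differs from $w^{-N-1}e^{k\Phi}$ by an element of $S_N$. The two terms on the right are orthogonal. Cauchy's estimate therefore gives $1\le Z_{N+1}/Z_N\le1+e^{Ck}\rho^{-2N}$. Multiply these inequalities over $N\ge\nu_0k$. $\square$

**Lemma 3.1.2.** *If $g,\psi\in\mathrm{Lip}_c$ and $\mathrm{Lip}(g)\le L$, then*

$$0\le\frac{d^2}{d\tau^2}\Lambda_k(g+\tau\psi)\Big|_{\tau=0}\le\mathrm{Lip}(\psi)^2\Big(\sum_j\sqrt j\,|V_j|e^{jL/2}\Big)^2 .$$

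- *Proof:* Let $P$ be the orthogonal projection onto $S_N$ for $\|\cdot\|_g$, written in the basis of normalized monomials. By (3.1.1), the second derivative of $k^{-2}\log Z_N(g+\tau\psi)$ at $\tau=0$ is
$$\frac12\sum_{n,n'}|\bar\psi(n)-\bar\psi(n')|^2|P(n,n')|^2\le\mathrm{Lip}(\psi)^2k^{-2}\|(1-P)DP\|_{HS}^2 .$$
Since $D(e^{k\Phi}q)=e^{k\Phi}(Dq+kq\sum V_jw^j)$, we have $(1-P)DP=k\sum_jV_j(1-P)w^jP$. The operator $(1-P)w^jP$ has rank at most $j$ and norm at most $e^{jL/2}$. This proves the bound for finite $N$. Let $N\to\infty$. $\square$

### 3.2 Windows as Components of a Vector Bundle

Return to the step function of section [2.2]. Put $N=\lfloor\nu k\rfloor$, $n_0=-N$, $n_j=\lfloor kc_j\rfloor$ for $0<j<m$, and $n_m=\infty$.

**Definition 3.2.1.** The bundle $E$ on the Riemann sphere is the trivial bundle $\mathbb C^m$ over $\mathbb C^\times$, extended across $0$ and $\infty$ by the frames

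$$F_0=\mathrm{diag}(w^{n_0},\dots,w^{n_{m-1}})\quad\text{in standard coordinates},$$

$$F_\infty=\mathrm{diag}(w^{n_1},\dots,w^{n_{m-1}},w^{-1}e^{k\Phi})\quad\text{in outer coordinates}.$$

Its space $\Gamma$ of global sections consists of the holomorphic maps $\varphi:\mathbb C^\times\to\mathbb C^m$ such that

$$\text{each }\varphi_j\text{ has all its exponents in }[n_{j-1},n_j],\tag{3.2.1}$$

and $\Sigma\varphi\in S_N$.

We *split* a Laurent series with exponents at least $-N$ by placing its terms with exponents in $[n_{j-1},n_j)$ in the $j$th coordinate. Splitting embeds $S_N$ in $\Gamma$. A complement is spanned by the sections $z_j=w^{n_j}(e_j-e_{j+1})$, $1\le j<m$. So

$$d:=\dim\Gamma=N+m-1 .$$

Fix a basis of $\Gamma$. For a positive matrix function $H$ on $\mathbb T$, let $\mathsf G(H)$ be its Gram determinant for the norm $\oint\varphi^*H\varphi$. Here $\oint$ denotes the average over $\mathbb T$. Put $W_g=\mathrm{diag}(e^{kg_1},\dots,e^{kg_m})$.

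**Lemma 3.2.1.** *For all large $\nu$,*

$$\Lambda_k(g)=k^{-2}\log\frac{\mathsf G(W_g)}{\mathsf G(W_0)}-\int_{-\infty}^0g\,dc+o(1).$$

- *Proof:* On the split copy of $S_N$, the norm defined by $W_g$ is $\|\cdot\|_g$, except for the weights of at most $m-1$ monomials. Changing these weights changes $G_N(g)$ by a factor $e^{O(k)}$. The Gram determinant of $\Gamma$ is that of $S_N$ times that of the quotient norm on $\Gamma/S_N$. This quotient has dimension $m-1$, and its norms for $W_g$ and $W_0$ agree within $e^{O(k)}$. Now use (3.1.1) and Lemma [3.1.1]. $\square$

## 4 A Szegő Inequality for Vector Bundles

### 4.1 Donaldson's Functional

A *metric on $E$* is a positive Hermitian matrix function $H$ on $\mathbb C^\times$ such that $F_0^*HF_0$ and $F_\infty^*HF_\infty$ extend smoothly and positively across $0$ and $\infty$. We take $H$ continuous, and smooth up to $\mathbb T$ from each side. Its curvature is the matrix-valued measure

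$$\Theta_H=-\pi^{-1}\bar\partial(H^{-1}\partial H),\qquad \partial=\partial/\partial w .$$

Any other metric has the form $He^\sigma$ with $\sigma$ self-adjoint for $H$. Let $\sigma_i$ be the eigenvalues of $\sigma$, and take matrix entries in an $H$-orthonormal eigenbasis. Put $\Psi(x)=(e^x-1-x)/x^2$, with $\Psi(0)=\frac12$, and

$$\kappa_H(\sigma)=\frac1\pi\sum_{i,j}\Psi(\sigma_i-\sigma_j)\,|(\bar\partial\sigma)_{ij}|^2,\qquad M(H,He^\sigma)=\int\mathrm{tr}(\sigma\Theta_H)+\int\kappa_H(\sigma)\,dA .$$

We use the cocycle identity for metrics on a holomorphic bundle over a compact Riemann surface [Do; Si, Proposition 5.1]:

$$M(H,H')+M(H',H'')=M(H,H'').\tag{4.1.1}$$

It extends from smooth metrics to ours by mollification. Indeed, after one integration by parts, $M$ is continuous under uniform convergence combined with convergence in $H^1$. Along a smooth path of metrics, (4.1.1) gives

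$$\frac d{dt}M(H,H_t)=\int\mathrm{tr}\big(H_t^{-1}\dot H_t\,\Theta_{H_t}\big).\tag{4.1.2}$$

First-order perturbation theory, applied along almost every horizontal and vertical line, gives almost everywhere

$$\kappa_H(\sigma)=\frac1{8\pi}\sum_i|\nabla\sigma_i|^2+\frac1\pi\sum_{\sigma_i\ne\sigma_j}\Psi(\sigma_i-\sigma_j)|(\bar\partial\sigma)_{ij}|^2.\tag{4.1.3}$$

We now normalize $M$. Define diagonal matrices $\sigma^0$ on $|w|\le\frac12$ and $\sigma^\infty$ on $|w|\ge2$ by

$$(F_0F_0^*)^{-1}=he^{\sigma^0},\qquad (F_\infty F_\infty^*)^{-1}=he^{\sigma^\infty},$$

and extend their entries to $\mathbb C^\times$ by the same formulas. The differences $\sigma^0-ks_0$ and $\sigma^\infty-ks_\infty$ are bounded in $C^1$ on compact sets. Let $e_k$ be defined like $e$, using $\sigma^0,\sigma^\infty$ in place of $s_0,s_\infty$.

Multiply $\sigma^0$ on $|w|\le1$ and $\sigma^\infty$ on $|w|\ge1$ by a fixed smooth cutoff that vanishes on $\frac12\le|w|\le2$ and equals $1$ outside $\frac13<|w|<3$. Call the result $\sigma^*$, and put $H_*=he^{\sigma^*}$. The curvature of $H_*$ is $O(k)$ in the norm $H_*$ and is supported in $\frac13\le|w|\le3$.

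Define $M_k(H)=M(H_*,H)+\text{constant}$, with the constant chosen so that

$$M_k(he^\sigma)=\int_{\mathbb C^\times}\Big(\mathrm{tr}(\sigma\Theta_h)+\kappa_h(\sigma)-\frac{e_k}{8\pi}\Big)dA\tag{4.1.4}$$

whenever $\sigma=\sigma^0$ near $0$ and $\sigma=\sigma^\infty$ near $\infty$. To see that one constant works for all such $\sigma$, modify $he^\sigma$ and $H_*$ in the same way near $0$ and $\infty$ so that both equal $h$ there. This does not change $M(H_*,he^\sigma)$. Then apply (4.1.1) on the trivial bundle. Note that $M_k(H_*)=O(k^2)$.

### 4.2 Gram Determinants as Angles between Hardy Spaces

We use the Wiener–Hopf factorization of smooth positive matrix functions on $\mathbb T$ [CG]. Given such a function $H$, it provides holomorphic frames $F$ of $E$ on $|w|\le1$ and $G$ on $|w|\ge1$. They are smooth up to $\mathbb T$, satisfy $F^*HF=G^*HG=1$ there, and can be chosen to depend smoothly on parameters. The *flat extension* of $H|_{\mathbb T}$ is the metric $H^\flat$ equal to $(FF^*)^{-1}$ inside and $(GG^*)^{-1}$ outside. Its curvature is supported on $\mathbb T$:

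$$\Theta_{H^\flat}=\big((DG)G^{-1}-(DF)F^{-1}\big)\frac{d\theta}{2\pi}.\tag{4.2.1}$$

**Theorem 4.2.1.** *There is a constant $\gamma_k$, independent of $H$, such that every metric on $E$ satisfies*

$$\log\mathsf G(H)\le\gamma_k+M_k(H)+\oint\log\det H .$$

*Suppose $H=H^\flat$ and $H^{-1}=\sum_ib_ib_i^*$ on $\mathbb T$ for finitely many $b_i\in\Gamma$. Then equality holds, and on $\mathbb T$*

$$1+(DG)G^{-1}-(DF)F^{-1}=P(w,w),\tag{4.2.2}$$

*where $P$ is the kernel of the orthogonal projection of $L^2(\mathbb T,H)$ onto $\Gamma$.*

We reduce to flat extensions in Step 1, introduce an angle determinant in Step 2, differentiate it in Step 3, and treat equality in Step 4.

- *Step 1:* Write $H=H^\flat e^\sigma$. Then $\sigma=0$ on the support of $\Theta_{H^\flat}$, so $M(H^\flat,H)\ge0$. By (4.1.1) we may assume $H=H^\flat$.

- *Step 2:* Let $\Pi_{\ge0}$ and $\Pi_{\le0}$ be the Fourier projections. Then $P_+=F\Pi_{\ge0}F^{-1}$ and $P_-=G\Pi_{\le0}G^{-1}$ are orthogonal projections in $L^2(\mathbb T,H)$. Their ranges $S_\pm$ do not depend on $H$, and $S_+\cap S_-=\Gamma$. Put $Q_\pm=1-P_\pm$. The operator
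$$\mathcal K=P_++P_--1=[F,\Pi_{\ge0}]F^{-1}-[G,\Pi_{>0}]G^{-1}+\Pi_0$$
has a smooth kernel. Its diagonal $\mathcal K(w,w)$ is the left side of (4.2.2).

  By the index theorem for Toeplitz operators [CG], the pair $(S_+,S_-)$ is Fredholm of index $m+\mathrm{wind}\det(F_0^{-1}F_\infty)=m+N-1$. This equals $\dim\Gamma$, so $S_+^\perp\cap S_-^\perp=0$. Hence the sum map $J:S_+^\perp\oplus S_-^\perp\to\Gamma^\perp$ is an isomorphism. Therefore
$$T=P+Q_++Q_-=1+P-\mathcal K$$
is invertible. Since $T=JJ^*$ on $\Gamma^\perp$, we have $Q_\pm T^{-1}Q_\pm=Q_\pm$ and
$$\det T=\det J^*J=\det(1-Q_+Q_-Q_+)\le1 .$$

- *Step 3:* Vary $H|_{\mathbb T}$ along a smooth path, and put $a=H^{-1}\dot H$. The orthogonal projection $P'$ onto a fixed subspace varies by $\dot P'=P'a(1-P')$. Thus
$$\dot T=Pa(1-P)-P_+aQ_+-P_-aQ_- .$$
Each term is of trace class, being of finite rank or a Hankel operator with smooth symbol. We have $(1-P)T^{-1}P=0$, $\;Q_\pm T^{-1}P_\pm=Q_\pm T^{-1}-Q_\pm$, and $(Q_++Q_-)T^{-1}=1-P$. Cyclicity of the trace gives
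$$\frac d{dt}\log\det T=\mathrm{Tr}\big(a(T-1)\big)=\mathrm{Tr}(aP)-\mathrm{Tr}(a\mathcal K).$$
The first term is $\frac d{dt}\log\mathsf G(H)$. By (4.1.2) and (4.2.1), $\mathrm{Tr}(a\mathcal K)$ is the derivative of $M_k(H^\flat)+\oint\log\det H$. Integration gives
$$\log\mathsf G(H)=\gamma_k+M_k(H^\flat)+\oint\log\det H+\log\det T,$$
which proves the inequality.

- *Step 4:* Let $H^{-1}=\sum b_ib_i^*$ and $\psi\in S_+^\perp$. Since $w^nb_i\in S_+$ for $n\ge0$, each scalar function $b_i^*H\psi$ has only negative frequencies. Hence $\psi=\sum b_i\,(b_i^*H\psi)$ lies in $S_-$. So $Q_-Q_+=0$, which gives $T=1$ and $\mathcal K=P$. $\square$

## 5 Constructions of Metrics and Filtrations

### 5.1 Metrics from Filtrations

**Proposition 5.1.1.** $\displaystyle\limsup_{k\to\infty}k^{-2}\big(\log\mathsf G(W_g)-\gamma_k\big)\le\mathcal E_g<\infty.$

- *Proof:* Fields lying above $g$ exist. To get one, add to $\lim\sigma^*/k$ a large scalar multiple of a compactly supported cutoff equal to $1$ near $\mathbb T$.

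  Let $s$ be any such field, and put $H=he^{ks+r_k}$. Here $r_k$ is a fixed cutoff times $\sigma^0-ks_0$ or $\sigma^\infty-ks_\infty$. The cutoff equals $1$ near $0$ and $\infty$ and is supported where $s$ equals $s_0$ or $s_\infty$, away from $\frac12\le|w|\le2$. Although $H$ is only of class $H^1$, Theorem [4.2.1] holds for it, with $M_k$ given by (4.1.4). To see this, mollify at fixed $k$ and use convergence in $H^1$ and of the traces on $\mathbb T$.

  By condition 2 of Definition [2.2.1], $(\bar\partial s)_{ij}=0$ when $\mu_i>\mu_j$. On the negative half-line, $\Psi\le\frac12$ and $\Psi(x)\to0$ as $x\to-\infty$. So (4.1.3), (4.1.4) and dominated convergence give
$$M_k(H)=k^2\mathcal E(s)+o(k^2).$$

  On $\mathbb T$, the coordinate $\varphi_j$ depends only on the components of $\varphi$ in eigenspaces with eigenvalue at least $g_j$. Hence $W_g\le CH$, and $\mathsf G(W_g)\le C^d\mathsf G(H)$. Finally $\oint\log\det H=O(k)$. Theorem [4.2.1] finishes the proof. $\square$

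### 5.2 Metrics from Christoffel Functions

Let $|\nabla H|_H$ be the Hilbert–Schmidt norm of $H^{-1/2}(\nabla H)H^{-1/2}$, with derivatives taken in the constant frame over $\mathbb C^\times$. Property (d) below is what will make the limiting flags locally constant.

**Lemma 5.2.1.** *There are metrics $H$ on $E$, depending on $k$, such that*

(a) $\gamma_k+M_k(H)\le\log\mathsf G(W_g)+o(k^2)$;

(b) $W_g\le Ck^2H$ *on* $\mathbb T$;

(c) $e^{-Ck}H_*\le H\le e^{Ck}H_*$ *everywhere;*

(d) $\int_\Omega|\nabla H|_H\,dA\le e^{o(k)}$ *for each compact* $\Omega\subset\mathbb C^\times$.

We study the action of $D$ on sections in Step 1 and define $H$ in Step 2. We prove (d) on the circle in Step 3 and off the circle in Step 4. Norms of sections are taken in $L^2(\mathbb T,W_g)$.

- *Step 1:* For $i\ge m-1$, let $U_i$ be the space of $\varphi$ satisfying (3.2.1) with $\Sigma\varphi=e^{k\Phi}q$, where $q$ is a Laurent polynomial with exponents in $[-N,-N+i-m]$. Then $\dim U_i=i$ and $U_d=\Gamma$. Choose orthonormal $u_1,u_2,\dots$ so that the first $i$ span $U_i$ for each $i\ge m-1$.

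  Let $\varphi\in U_{2d}$. Its polynomial $q$ has norm at most $e^{Ck}\|\varphi\|$. By Cauchy's estimate on $|w|=2$, the coefficient of $w^n$ in $\varphi$ is at most $e^{Ck}2^{-n}\|\varphi\|$ for $n>n_{m-1}$. So only $O(k)$ coefficients matter, and
$$\|D\varphi\|\le Ck\|\varphi\|,\qquad \sup_{\mathbb T}\varphi^*W_g\varphi\le Ck\|\varphi\|^2.\tag{5.2.1}$$

  Call a quantity *negligible* if it is $O(e^{-Lk})$ for every $L$. Since $\Phi$ is entire, we can choose an integer $K=o(k)$, $K\ge m$, such that $\sum_{j>K}|V_j|\rho^j$ is negligible for every $\rho$. Put $V^>=\sum_{j>K}V_jw^j$. For $i\le d$, let $r_i$ be the splitting of $kV^>\,\Sigma u_i$. The formula for $D(e^{k\Phi}q)$ gives
$$Du_i=u_i'+r_i,\qquad u_i'\in U_{i+K},\quad\|u_i'\|\le Ck.\tag{5.2.2}$$
Here $\sup_{\mathbb T}|r_i|$ is negligible, as one sees by summing the absolute values of the coefficients.

- *Step 2:* Choose an integer $b$ with $K=o(b)$ and $b=o(k)$. For a constant $L$ to be fixed in Step 3, put
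$$t_i=\exp\Big(-\frac{Lk}b\,(i-d+b)_+\Big),\qquad B=\sum_{i\le d}t_i\,u_iu_i^* .$$
By (5.2.1), $B\le Ck^2W_g^{-1}$ on $\mathbb T$.

  For a lower bound, note that $\varphi\varphi^*\le\|\varphi\|^2B$ for every $\varphi\in U_{d-b}$. This space contains $z_1,\dots,z_{m-1}$ and the splitting of $w^{-N}e^{k\Phi}$. These $m$ sections have norms and values at most $e^{Ck}$, and on $\mathbb T$ their determinant has modulus $|e^{k\Phi}|$. Hence $B\ge e^{-C_0k}$ on $\mathbb T$, with $C_0$ independent of $L$.

  Let $H$ be the flat extension of $B^{-1}$. Then (b) holds. The maximum principle, applied to $F_0^{-1}F$, $F_\infty^{-1}G$ and their inverses, gives (c).

  Since $t_iu_i^*Hu_i\le1$ on $\mathbb T$, Hadamard's inequality gives
$$\frac{\mathsf G(H)}{\mathsf G(W_g)}\le\prod_{i\le d}t_i^{-1}\le e^{Lkb}=e^{o(k^2)}.$$
The equality case of Theorem [4.2.1] now gives (a).

- *Step 3:* We have $t_i\le e^{LkK/b}t_j=e^{o(k)}t_j$ whenever $j\le i+K$. So for any row vector $\eta$ and any point of $\mathbb T$, (5.2.2) and Cauchy–Schwarz give
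$$\sum_{i\le d}t_i|\eta\,Du_i|^2\le e^{o(k)}\sum_{j\le d+K}t_j|\eta u_j|^2+(\text{negligible})\,|\eta|^2 .$$
For $j>d$ we have $t_j\le e^{-Lk}$, while $|u_j|^2\le e^{Ck}$ by (5.2.1). Fix $L$ so large that these terms sum to at most $e^{-C_0k}|\eta|^2\le\eta B\eta^*$. The right side is then at most $e^{o(k)}\eta B\eta^*$. Consequently
$$-e^{o(k)}B\le\partial_\theta B\le e^{o(k)}B\quad\text{on }\mathbb T.\tag{5.2.3}$$

- *Step 4:* Put $X=F^{-1}DF$ inside the circle and $Y=G^{-1}DG$ outside. Then $|\nabla H|_H$ is at most $C|X|/|w|$ inside and $C|Y|/|w|$ outside.

  The function $X$ is holomorphic in the whole disc, and $X(0)$ is similar to $\mathrm{diag}(n_0,\dots,n_{m-1})$. On $\mathbb T$ we have $i(X-X^*)=F^{-1}(\partial_\theta B)F^{-*}$, which is at most $e^{o(k)}$ by (5.2.3). By the mean value property the same bound holds for $X(0)-X(0)^*$. Putting $X(0)$ in triangular form by a unitary matrix, we get $|X(0)|\le e^{o(k)}$. Also $\|X-X(0)\|_{L^2(\mathbb T)}\le\|X-X^*\|_{L^2(\mathbb T)}$. So $X$ has Hardy norm at most $e^{o(k)}$.

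  The matrix $P(w,w)$ is positive for $H$, and $\oint\mathrm{tr}\,P(w,w)=d$. By (4.2.2), $\|Y\|_{L^1(\mathbb T)}\le e^{o(k)}$. Write $G=F_\infty\tilde G$, where $\tilde G^{\pm1}$ are holomorphic at $\infty$ and bounded by $e^{Ck}$. Let $E_{mm}$ be the last diagonal matrix unit. Then
$$Y=Y_1+kV^>\,\tilde G^{-1}E_{mm}\tilde G,$$
where $Y_1$ has a pole of order at most $K$ at $\infty$. The second term is negligible on compact sets. Since $w^{-K}Y_1$ is holomorphic on $|w|>1$ including $\infty$, the mean of $|Y_1|$ on $|w|=\rho$ is at most $\rho^K\oint|Y_1|\le e^{o(k)}$, locally uniformly in $\rho$. This proves (d). $\square$

### 5.3 Filtrations from Metrics

**Proposition 5.3.1.** $\displaystyle\liminf_{k\to\infty}k^{-2}\big(\log\mathsf G(W_g)-\gamma_k\big)\ge\mathcal E_g>-\infty.$

Let $H$ be as in Lemma [5.2.1], and pass to a sequence of $k$ realizing the lower limit. We standardize $H$ near $0$ and $\infty$ in Step 1, control its flags in Step 2, take a limit in Step 3, and check the obstacle in Step 4.

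- *Step 1:* Write $H=H_*e^\sigma$. By (c), the eigenvalues of $\sigma$ are $O(k)$, so $\int\mathrm{tr}(\sigma\Theta_{H_*})=O(k^2)$. Hence $M_k(H)\ge-Ck^2$. Together with (a) and Proposition [5.1.1], this gives $\mathcal E_g>-\infty$ and
$$\int\kappa_{H_*}(\sigma)\,dA\le Ck^2 .$$

  Fix $r\ge2$. Let $0\le\chi\le1$ be a smooth cutoff equal to $1$ where $\big|\log|w|\big|\le r$ and to $0$ where $\big|\log|w|\big|\ge2r$, with $\int|\nabla\chi|^2dA\le C/r$. Put $H'=H_*e^{\chi\sigma}$. The term $\sigma\,\bar\partial\chi$ is diagonal in the eigenbasis of $\sigma$, and $\chi^2\Psi(\chi x)\le\Psi(x)$. Therefore
$$\kappa_{H_*}(\chi\sigma)^{1/2}\le\kappa_{H_*}(\sigma)^{1/2}+Ck|\nabla\chi| .$$
Since $\chi=1$ on the support of $\Theta_{H_*}$, Cauchy–Schwarz gives
$$M_k(H')\le M_k(H)+Ck^2r^{-1/2},\tag{5.3.1}$$
with $C$ independent of $r$.

  The matrix $H'(w)$ lies on the geodesic from $H_*(w)$ to $H(w)$ in the space of positive matrices. The distance in that space is convex along geodesics [Bh, Chapter 6]. Hence
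$$|\nabla H'|_{H'}\le|\nabla H_*|_{H_*}+|\nabla H|_H+Ck|\nabla\chi| .$$
So $H'$ satisfies (d). It equals $H$ on $\mathbb T$, so it also satisfies (b).

- *Step 2:* Write $H'=he^{ks_k}$, and let $\Omega$ be the annulus $\big|\log|w|\big|\le2r+1$. The $s_k$ are uniformly bounded on $\Omega$. Let $\mu_i$ denote their eigenvalues. By (4.1.3) and (4.1.4),
$$\frac1{8\pi}\int_\Omega\Big(\sum_i|\nabla\mu_i|^2-e\Big)dA\le k^{-2}M_k(H')+o(1).\tag{5.3.2}$$
In particular the eigenvalues are bounded in $H^1(\Omega)$.

  Let a dot denote either real partial derivative, and put $y=h^{-1}\dot h$. In an $h$-orthonormal eigenbasis of $s_k$, for $\mu_i\neq\mu_j$,
$$(H'^{-1}\dot H')_{ij}=e^{-k(\mu_i-\mu_j)}y_{ij}+\frac{1-e^{-k(\mu_i-\mu_j)}}{\mu_i-\mu_j}\,(\dot s_k)_{ij}.$$
The left side is at most $e^{-k(\mu_i-\mu_j)/2}|\nabla H'|_{H'}$ in modulus. So for fixed $\delta>0$ and large $k$,
$$|(\dot s_k)_{ij}|\le\omega_k:=Ce^{-k\delta/2}\big(1+|\nabla H'|_{H'}\big)\quad\text{if }\mu_i-\mu_j\ge\delta.\tag{5.3.3}$$
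By (d), $\omega_k\to0$ in $L^1(\Omega)$. Differentiating $hs_k=s_k^*h$ shows that the $h$-adjoint of $\dot s_k$ is $\dot s_k+[y,s_k]$. So the transposed entries satisfy $|(\dot s_k)_{ji}|\le\omega_k+C$.

- *Step 3:* We have no bound on the entries joining nearby eigenvalues, so we close the small gaps. Let $\pi_i$ be the spectral projection of $s_k$ onto its $i$ lowest eigenvalues, and put
$$s_k^\delta=\mu_m-\sum_{i<m}(\mu_{i+1}-\mu_i-\delta)_+\,\pi_i .$$
Then $\|s_k-s_k^\delta\|_h\le m\delta$. Where $\mu_{i+1}-\mu_i>\delta$, the only nonzero entries of $\dot\pi_i$ join indices $a,a'$ on opposite sides of this gap. They equal $\pm(\dot s_k)_{aa'}/(\mu_a-\mu_{a'})$. By Step 2,
$$|\nabla s_k^\delta|\le C\Big(1+\sum_i|\nabla\mu_i|+\omega_k\Big),\tag{5.3.4}$$
with $C$ independent of $\delta$.

  So for each $\delta$ the sequence $s_k^\delta$ is precompact in $L^1(\Omega)$, and hence so is $s_k$. Pass to a subsequence along which $s_k\to s$ in $L^1(\Omega)$ and almost everywhere. The gap-closing map is continuous, so $s_k^\delta\to s^\delta$. By (5.3.4) the gradients are equi-integrable. They therefore converge weakly in $L^1$, and their limits are bounded in $L^2$ uniformly in $\delta$. Letting $\delta\to0$ shows that $s\in H^1(\Omega)$. Where $\big|\log|w|\big|\ge2r$, the limit equals $s_0$ or $s_\infty$, and we extend it to $\mathbb C^\times$ accordingly.

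  To check condition 2, let $\alpha,\beta$ be continuous compactly supported functions, with the support of $\alpha$ strictly to the right of that of $\beta$. Only entries of the type (5.3.3) contribute to $\alpha(s_k^\delta)\,\dot s_k^\delta\,\beta(s_k^\delta)$, so this product tends to $0$ in $L^1$. The outer factors converge boundedly almost everywhere, and the middle one converges weakly. Letting $k\to\infty$ and then $\delta\to0$ gives $\alpha(s)\,\dot s\,\beta(s)=0$. A countable family of pairs $\alpha,\beta$ yields condition 2. Thus $s$ is a filtration field.

- *Step 4:* Let $A_\eta$ be an annulus of width $\eta$ around $\mathbb T$. The trace inequality
$$\|u\|_{L^1(\mathbb T)}\le C\big(\eta^{-1}\|u\|_{L^1(A_\eta)}+\|\nabla u\|_{L^1(A_\eta)}\big)$$
and the equi-integrability of the gradients show that $s_k^\delta\to s^\delta$ in $L^1(\mathbb T)$. Hence $s_k\to s$ in $L^1(\mathbb T)$, and almost everywhere on $\mathbb T$ along a further subsequence.

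  If $\varphi$ is a unit eigenvector of $s_k(w)$ with eigenvalue $\mu$, then (b) gives
$$|\varphi_j|^2\le Ck^2e^{k(\mu-g_j)} .$$
In the limit, $\varphi_j$ vanishes on every eigenspace of $s(w)$ with eigenvalue less than $g_j$. So $s$ lies above $g$.

  Finally, combine the lower semicontinuity of the Dirichlet integral with (5.3.2), (5.3.1) and (a):
$$\mathcal E_g\le\mathcal E(s)\le\liminf_{k\to\infty}k^{-2}\big(\log\mathsf G(W_g)-\gamma_k\big)+Cr^{-1/2}.$$
Let $r\to\infty$. $\square$
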